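\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bp}{{\bf p}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bz}{\hat{\bf z}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cT}{{\cal T}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cN}{{\cal N}}

\title{Orbitally excited mesons in diffractive DIS: bounds for any quark mass and a target-independent measure of $S$/$D$ mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study analytically the $k_t$-factorization amplitudes for diffractive production of orbitally excited mesons. For a $D$-wave vector meson with any quark mass and any nodeless radial wave function, we prove that the forward transverse amplitude has no zero if the gluon density is non-negative. In the collinear limit $\sigma_L/\sigma_T\le\max(1/16,\,Q^2/49M_*^2)$ at $t=0$, where $M_*$ is a mean $q\bar q$ mass. We extend the upper bound on the amplitude ratio to a finite gluon anomalous dimension. For heavy quarks and an arbitrary gluon density, we find in closed form the forward amplitudes of spin-triplet states of every even orbital momentum, and obtain optimal bounds on $\sigma_L/\sigma_T$ and on single helicity flip for the $D$-wave. Finally, we express the $D$-wave share of the decay constant of a mixed quarkonium through four helicity amplitudes at one $Q^2$. The gluon density and the radial wave functions cancel in this formula.
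\end{abstract}

\section{Introduction}

The helicity amplitudes of the diffractive reaction $\gamma^*p\to Vp$ depend on how the meson spin is shared between quark spin and orbital motion (see the review \cite{review}). The reaction can therefore distinguish radial from orbital excitations, which a leptonic width alone cannot do. The pairs $\rho(1450)/\rho(1700)$ and $\psi(3686)/\psi(3770)$ are the main cases of interest.

Photoproduction of four pions in the $\rho'$ region has been measured in ultraperipheral collisions by STAR \cite{star} and ALICE \cite{alice}. The ALICE spectrum favors two interfering resonances, but a mass spectrum does not by itself reveal their orbital content.

On the theory side, the early analysis \cite{dosch} kept only the $2S$ component of these states. Ivanov and Nikolaev \cite{in99} derived the $D$-wave integrands and evaluated them in a double limit, with nonrelativistic quarks and collinear gluons. They found a small $R_D=\sigma_L/\sigma_T$, a zero of the longitudinal amplitude at $Q^2=7m_V^2$, and strong $s$-channel helicity non-conservation (SCHNC). Spin 3 was treated in \cite{spin3}, and the effect of mixing on $\sigma_L/\sigma_T$ in \cite{nikolaev}.

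Caporale and Ivanov \cite{ci} integrated the full amplitudes numerically, using a Gaussian wave function and fitted gluon densities. They obtained $R_D\sim0.1R_\rho$ and, at small $Q^2$, SCHNC fractions of 10--15\% in $\sigma_T$ and about 50\% in $\sigma_L$. They also proposed SCHNC as a probe of mixing, although poorly known inputs allowed only typical patterns to be shown. Later studies of $D$-wave admixtures \cite{krelina} and of the velocity expansion \cite{escobedo,lappi,penttala} concern predominantly $S$-wave states.

Here we remove each of the two limits of \cite{in99} in turn, without choosing a model for the wave function. Section 3 proves longitudinal suppression for all quark velocities. Section 4 solves the heavy-quark problem for all gluon densities and all even orbital momenta. Section 5 turns the proposal of \cite{ci}, for heavy quarkonia, into a formula with no model input. The use of positivity to bound dipole observables is familiar from inclusive DIS \cite{ewerz}.

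\section{Production amplitudes}

We work at leading order and keep the lowest Fock state. The quark has mass $m>0$, transverse momentum $\vec k$ and light-cone fraction $z$. The pair has mass $M$, with $M^2=(m^2+\vec k^2)/[z(1-z)]$, and rest-frame momentum $\bp=(\vec k,k_z)$, where $k_z=(z-\frac12)M$. The momentum transfer is $\vec\Delta$, with $|t|=\vec\Delta^2$. We write $p=|\bp|$, $\bn=\bp/p$, $c=n_z$, $s^2=1-c^2$ and
\begin{equation}
\beta=\frac{2p}{M},\qquad \mu=\frac{2m}{M}=\sqrt{1-\beta^2},\qquad \xi=\frac{M^2}{Q^2+M^2}.
\end{equation}

A spin-triplet state is described by a spin vector ${\bf W}(\bp)$. For a vector meson with polarization ${\bf V}$,
\begin{equation}
{\bf W}=\psi_S(p)\,{\bf V}+\psi_D(p)\,[{\bf V}-3\bn(\bn\cdot{\bf V})].\label{W}
\end{equation}
Up to a common constant, the amplitudes are
\begin{equation}
A_{\lambda_V\lambda_\gamma}=\int\frac{d^3\bp}{M}\int d\omega\;{\bf W}^*\cdot{\bf G},\qquad
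d\omega=\frac{d^2\vec\kappa}{\kappa^4}\,F(\vec\kappa,\vec\Delta).\label{amp}
\end{equation}
Our input is the set of integrands in Eq.~(8) of \cite{in99}, with the sign convention of Eqs.~(12)--(16) of \cite{spin3}. For a longitudinal photon and for a transverse photon of polarization $\vec e$, they read in vector form
\begin{align}
{\bf G}_L&=QMz(1-z)\,\Phi_2\,\Pi\bz,\nonumber\\
{\bf G}_T&=M^2z(1-z)\,\Phi_2\,\Pi\vec e+(\vec k\vec\delta)\,\vec e-(\vec e\vec k)\,\vec\delta-k_z(\vec e\vec\delta)\,\Pi\bz.\label{G}
\end{align}
Here $\Pi=1-(1-\mu)\bn\bn^T$, $\vec\delta=\vec\Phi_1-\vec k\Phi_2$ and
\begin{equation}
\Phi_2=\sum_\pm\left[\frac1{(\vec r\pm\vec\Delta/2)^2+\bar Q^2}-\frac1{(\vec r\pm\vec\kappa)^2+\bar Q^2}\right],\qquad
\vec r=\vec k+\frac{k_z}{M}\vec\Delta,\label{Phi}
\end{equation}
with $\bar Q^2=m^2+z(1-z)Q^2$. In $\vec\Phi_1$ each numerator is replaced by the vector that is squared in its denominator.

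The function $F$ is the unintegrated gluon density times $\alpha_s$. We take it independent of the quark momenta, which amounts to a universal dipole cross section. (In \cite{ci} the scale of $\alpha_s$ also depends on these momenta.) We assume that $\int|d\omega|\,\kappa^2/(\kappa^2+m^2)$ converges and that the wave functions decrease rapidly.

Until stated otherwise, $\vec\Delta=0$. Define
\begin{gather}
\tau=\frac1{4z(1-z)}=\frac1{1-\beta^2c^2},\qquad \vartheta=\beta^2s^2\tau=1-\mu^2\tau\in[0,\beta^2],\nonumber\\
D=\vec k^2+\bar Q^2=\frac{Q^2+M^2}{4\tau},\qquad y=\frac{\kappa^2}{D},\qquad a=\frac{\vec k^2}{D}=\xi\vartheta.
\end{gather}
The standard average over the azimuth of $\vec\kappa$ (see e.g.\ \cite{mrt}) gives $\Phi_2=2h/D$ and $\vec\delta=2g\vec k/D$, where
\begin{equation}
h=1-\frac1\Lambda,\quad g=\frac{1+y-\Lambda}{2a\Lambda}=\frac{2y}{\Lambda(1+y+\Lambda)},\quad \Lambda=\sqrt{(1+y)^2-4ay}.\label{hg}
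\end{equation}

For a pure $D$-wave, $\Pi{\bf W}=\psi_D[{\bf V}-(1+2\mu)\bn(\bn\cdot{\bf V})]$. Therefore
\begin{equation}
\{A_{++},A_{00}\}=8\pi\int\frac{p^2dp}{M}\,\xi\,\psi_D\int d\omega\,\Big\{K_T,\ \frac QMK_L\Big\},\label{AK}
\end{equation}
where, with $\av{\cdots}=\int_0^1dc\,(\cdots)$ and $q=\frac12(1+c^2)-\mu s^2$,
\begin{equation}
K_L=\av{(s^2-2\mu c^2)h},\qquad K_T=\av{qh+\vartheta(q+\mu)g}.\label{K}
\end{equation}

We need two properties of $h$. First, $\Lambda>|1-y|$ implies
\begin{equation}
h/g=1-2a+\tfrac12(y+\Lambda-1)>1-2\vartheta.\label{hlow}
\end{equation}
Second, at fixed $M$ and $\kappa$ one has $\partial_ch=2\beta^2c\tau\tilde h$, with
\begin{equation}
\tilde h=y\,\partial_yh-(\xi-a)\,\partial_ah=y(1+y+2\xi-4a)/\Lambda^3.\label{ht}
\end{equation}
Integration by parts gives, for the Legendre polynomial $P_2(c)$,
\begin{equation}
\av{P_2h}=\tfrac12\av{cs^2\partial_ch}=\langle\vartheta c^2\tilde h\rangle.\label{parts}
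\end{equation}
Since $s^2-2\mu c^2=(1-\mu)s^2-2\mu P_2=q-(1+2\mu)P_2$, the kernels have a second form,
\begin{equation}
K_L=\langle\vartheta[bh-2\mu c^2\tilde h]\rangle,\qquad
K_T=\langle\vartheta[bh+c^2\tilde h+(q+\mu)g]\rangle,\label{K2}
\end{equation}
where $b=(1+\mu)^{-1}-(1-\mu)c^2$, so that $b\vartheta=(1-\mu)s^2$.

\section{Analytic results for any quark mass}

In this section $\psi_D\ge0$ and $F\ge0$, neither vanishes identically, and $0<\mu<1$ is arbitrary.

\subsection{Absence of a transverse node}

\noindent{\bf Result 1.} {\it For all $Q^2\ge0$ and $\kappa>0$ one has $K_T>0$ and $K_L<K_T$. In particular $A_{++}$ never vanishes.}

\medskip
For $\mu\le\frac12$ we have $q\ge0$. By (\ref{hlow}), the integrand of $K_T$ in (\ref{K}) exceeds $g[q(1-\vartheta)+\mu\vartheta]\ge0$.

For $\mu>\frac12$ we have $a<3\xi/4$, so $\tilde h>0$ and $\av{P_2h}>0$. Using $q=\frac23(1-\mu)+\frac13(1+2\mu)P_2$ and $q+\mu\ge\frac12$, we get
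\[
K_T>\av{g\left[\tfrac23(1-\mu)(1-2\vartheta)+\tfrac12\vartheta\right]}>0,
\]
because the bracket is linear in $\vartheta$ and positive at $\vartheta=0$ and $1$.

Next, $K_T-K_L=\av{(1+2\mu)P_2h+\vartheta(q+\mu)g}$. Split $h=h_+-h_-$ into its positive and negative parts. Where $h>0$ we have $y>\max(0,4a-2)$, hence $1+y-2a>0$ and $\tilde h>0$. Thus $h_+$ is non-decreasing in $c$, strictly so near $c=1$, and $\av{P_2h_+}>0$.

Where $h<0$ we have $\vartheta>\frac12$ and $h_-<(2\vartheta-1)g$. Since $(1+2\mu)P_2=(q+\mu)+\mu-(1+2\mu)s^2$, it remains to check that
\[
[\mu-(1+2\mu)s^2](2\vartheta-1)\le(1-\vartheta)(q+\mu).
\]
This is trivial unless $s^2<\mu/(1+2\mu)$. In that case $1/\tau=\mu^2+\beta^2s^2<\mu$, so $1-\vartheta>\mu$, and also $q+\mu>1$. The left side is at most $\mu$, which completes the proof.

By Result 1, $A_{00}/A_{++}$ is an average of $(Q/M)K_L/K_T$ with a positive weight, namely the integrand of $A_{++}$ in (\ref{AK}). We denote the average of $1/M$ with this weight by $1/M_*$.

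The inequality $K_L<K_T$ is optimal, since both kernels tend to $\frac23(1-\mu)$ as $\kappa\to\infty$. Longitudinal suppression therefore requires a condition on the gluon density.

\subsection{An angular average}

For $0\le\gamma<1$, let a bar denote the normalized average over $c$ with weight $s^2\tau^{2-\gamma}$, and put $\eta_\gamma(\mu)=1/\overline{c^2}$. We show that
\begin{equation}
\eta_-\equiv1+2\mu+2\mu^2\ \le\ \eta_\gamma\ \le\ \frac{9+26\mu+12\gamma(1-\mu)}7\equiv\eta_+.\label{eta}
\end{equation}

The integral of $\partial_c(cs^4\tau^{2-\gamma})$ vanishes, which gives
\begin{equation}
(4-2\gamma)\,\overline{c^2\vartheta}=5\,\overline{c^2}-1.\label{id}
\end{equation}
We also have $\overline\vartheta=\beta^2(1-\overline{c^2}+\overline{c^2\vartheta})$ and $\mu\beta^2\partial_\mu\ln\tau=2(\vartheta-\beta^2)$. The latter implies $\mu\beta^2\partial_\mu\overline{c^2}=(4-2\gamma)(\overline{c^2\vartheta}-\overline{c^2}\;\overline\vartheta)$. Together these relations give the Riccati equation $E[\eta_\gamma]=0$, where
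\[
E[\eta]=\eta^2-5\eta+\beta^2[(3-2\gamma)\eta+1+2\gamma]-\mu\beta^2\eta'.
\]
Direct substitution yields
\begin{align*}
E[\eta_-]&=-2\mu(1-\mu)(1+3\mu+\mu^2)-2\gamma\beta^2(\eta_--1)<0,\\
\frac{49E[\eta_+]}{1-\mu}&=(1-\gamma)(4-74\mu+364\mu^2)\\
&\quad+\gamma\left[24(1-\gamma)+(242-144\gamma)\mu-168(1-\gamma)\mu^2\right]>0.
\end{align*}
In the second expression the first quadratic has negative discriminant, and the square bracket is positive because $\mu^2<\mu$.

At $\mu=1$ all three functions are smooth and equal 5. Differentiating the Riccati equation there gives $\eta_\gamma'(1)=(32-16\gamma)/7$, strictly between $\eta_+'$ and $\eta_-'(1)=6$. So (\ref{eta}) holds strictly just below $\mu=1$. If $\eta_\gamma=\eta_+$ somewhere in $(0,1)$, take the largest such point. There $(\eta_\gamma-\eta_+)'=E[\eta_+]/(\mu\beta^2)>0$, which contradicts $\eta_\gamma<\eta_+$ to its right. The argument for $\eta_-$ is the same with signs reversed. This proves (\ref{eta}).

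A consequence of (\ref{eta}) is
\begin{equation}
\Xi\equiv(1+\mu)[15+18\mu+6\gamma(3+2\mu)]-\eta_\gamma[11-\mu-6\gamma(1+\mu)]>0.\label{Xi}
\end{equation}
This is clear if the last bracket is negative. Otherwise, replacing $\eta_\gamma$ by $\eta_+$ gives
\[
7\Xi\ge(6-46\mu+152\mu^2)+\gamma(48+564\mu+228\mu^2)+72\gamma^2\beta^2>0.
\]

\subsection{Collinear limit}

The collinear limit keeps the term of the kernels that is linear in $\kappa^2$. The gluon integral is then a common positive factor.

\medskip
\noindent{\bf Result 2.} {\it In the collinear limit}
\begin{equation}
\frac{K_L}{K_T}=\frac{l_1Q^2-l_0M^2}{t_1Q^2+t_0M^2},\label{coll}
\end{equation}
{\it where}
\begin{gather*}
l_1=2[\eta_0-(1+\mu)^2],\qquad l_0=2[(1+2\mu)\eta_0-(1+\mu)(1+3\mu)],\\
t_1=(3+\mu)\eta_0+(1+\mu)(1+4\mu),\qquad t_0=(1+3\mu+4\mu^2)\eta_0-(1+\mu),\\
\eta_0=\beta^2\,\frac{(1+\beta^2)\,{\rm artanh}\,\beta-\beta}{(3-\beta^2)\,{\rm artanh}\,\beta-3\beta}.
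\end{gather*}
{\it At fixed $M$, the kernel $K_L$ has one zero, which lies in $M^2<Q^2<7M^2$. For every quark mass, every nodeless $\psi_D$ and every $Q^2$,}
\begin{equation}
-\frac14<\frac{A_{00}}{A_{++}}\le\frac{Q}{7M_*},\qquad
R_D\big|_{t=0}\le\max\left(\frac1{16},\ \frac{Q^2}{49M_*^2}\right).\label{main}
\end{equation}

\medskip
To first order in $y\propto\tau$ we have $h=y(1-2\xi\vartheta)$, $g=y$ and $\tilde h=y(1+2\xi-4\xi\vartheta)$. The averages in (\ref{K2}) then carry the weight of Section 3.2 with $\gamma=0$. Using (\ref{id}), we find, with a common positive factor,
\begin{align*}
K_L&\propto\frac1{1+\mu}-(1+\mu)\overline{c^2}-2\xi\,[1-(1+2\mu)\overline{c^2}],\\
K_T&\propto\frac1{1+\mu}+\frac12+\Big(\frac12+2\mu\Big)\overline{c^2}-\xi\,[1-2\mu+(1+2\mu)\overline{c^2}].
\end{align*}
This is (\ref{coll}). The formula for $\eta_0$ follows from $\av\tau={\rm artanh}\,\beta/\beta$ and $2\av{\tau^2}=\av\tau+\mu^{-2}$.

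The bound $\eta_0\ge\eta_-$ makes all four coefficients positive. It also gives
\[
l_0-l_1=4\mu(\eta_0-1-\mu)>0,\qquad 7l_1-l_0\ge8\mu^2(1-\mu)>0,
\]
which locates the zero. Moreover $t_1-7l_1=\Xi|_{\gamma=0}>0$, so $K_L/K_T<1/7$.

On the negative side, $t_1Q^2+t_0M^2\ge2QM\sqrt{t_0t_1}$ gives
\[
\frac QM\frac{K_L}{K_T}\ge-\frac{l_0}{2\sqrt{t_0t_1}}.
\]
Both $l_0/t_0$ and $l_0/t_1$ increase with $\eta_0$ at fixed $\mu$. It therefore suffices to check $4l_0^2<t_0t_1$ at $\eta_0=(9+26\mu)/7$. After a common factor $4/49$ is removed, the two sides are
\begin{align*}
&4(2+16\mu+31\mu^2)^2=16+256\mu+1520\mu^2+3968\mu^3+3844\mu^4,\\
&(17+61\mu+27\mu^2)(1+23\mu+57\mu^2+52\mu^3)\\
&\qquad=17+452\mu+2399\mu^2+4982\mu^3+4711\mu^4+1404\mu^5.
\end{align*}
The second is larger term by term. Averaging over $M$ gives (\ref{main}).

\subsection{Beyond the collinear limit}

\noindent{\bf Result 3.} {\it (i) If $Q^2\ge7M^2$, then $K_L>0$ for every $\kappa>0$. (ii) Let $F=\kappa^{2\gamma}\varphi(\kappa)$, with $0<\gamma<1$ and $\varphi$ non-increasing. If $Q^2\ge M^2-8m^2$, then}
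\begin{equation}
\int d\omega\,K_L\le\frac{1+6\gamma}7\int d\omega\,K_T.\label{gam}
\end{equation}
{\it For constant $\varphi$ this holds for all $Q^2$ and $M$, so that $A_{00}/A_{++}\le(1+6\gamma)Q/(7M_*)$.}

\medskip
For (i), put $x=1-2a\ge\frac34$ and write $h=xyU$, with $U=(2+y/x)/[\Lambda(1+\Lambda)]$ and $\Lambda^2=1+2xy+y^2$. The function $U$ decreases with $x$. It also decreases with $y$, because
\[
\partial_y\ln U=\frac1{2x+y}-\frac{(x+y)(1+2\Lambda)}{\Lambda^2(1+\Lambda)}
\le\frac1{2x+y}-\frac{3(x+y)}{2\Lambda^2}<0
\]
when $3x^2>1$. Both $x$ and $y$ grow with $c$, so $U$ decreases with $c$. The factor $s^2-2\mu c^2$ changes sign once, from positive to negative, at some $c_1$. Hence $K_L>U(c_1)\av{(s^2-2\mu c^2)xy}$. The last average is the collinear kernel, which is positive by Result 2.

For (ii), put $\nu=1-\gamma$, and let $H$, $\tilde H$, $\Gamma$ be the integrals of $h$, $\tilde h$, $g$ over $d\omega$. Integration by parts gives
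\begin{equation}
\int d\omega\,(y\partial_yh-\nu h)=-\pi\int\kappa^{-2\nu}h\,d\varphi\ge0\label{ibp}
\end{equation}
if $h\ge0$ or if $\varphi$ is constant. The condition $Q^2\ge M^2-8m^2$ means $a\le\frac12$, which ensures $h\ge0$. As $\tilde h\ge y\partial_yh$, we obtain $\tilde H\ge\nu H$. Equivalently, $B=\tau^{-\nu}H$ is non-decreasing in $c$.

At fixed $y$, $g$ increases with $a$ and $h$ decreases, while at $a=0$ one has $g=y\partial_yh$ and $h>0$. Applying (\ref{ibp}) at $a=0$ thus gives $\Gamma\ge\nu H$. With $r=(1+6\gamma)/7$, Eq.~(\ref{K2}) now yields
\[
\int d\omega\,(rK_T-K_L)\ge\av{\vartheta\tau^\nu}\overline{B\chi},\qquad
\chi=-(1-r)b+\nu(r+2\mu)c^2+\nu r(q+\mu).
\]
The function $\chi$ increases with $c$, so Chebyshev's integral inequality gives $\overline{B\chi}\ge\overline B\,\overline\chi$. Also $\overline\chi=\nu\Xi/[14(1+\mu)\eta_\gamma]>0$ by (\ref{Xi}). This proves (\ref{gam}) if $\overline B\ge0$.

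If $\overline B<0$, apply Chebyshev's inequality to the decreasing function $b-2\mu\nu c^2$. Its average is at least $(1+\mu)^{-1}-(1+\mu)/\eta_\gamma$, which is positive by (\ref{eta}). Then $\int d\omega\,K_L\le\av{\vartheta\tau^\nu}\overline{B(b-2\mu\nu c^2)}<0$, and (\ref{gam}) follows from Result 1.

\section{Analytic results for heavy quarkonia}

We now keep the leading term in $p/m$ and let $F$ be arbitrary. Then $M=2m\simeq m_V$ and $D=(Q^2+M^2)/4$. We put
\[
w=\frac{D}{D+\kappa^2},\qquad u=1-w.
\]

\subsection{Any orbital momentum}

Take a triplet state with orbital momentum $\ell=2n\ge2$ and spin $J=\ell-1,\ell,\ell+1$. Odd $\ell$ is excluded by charge conjugation. Here ${\bf W}$ is a radial function $\psi_\ell(p)$ times the normalized vector spherical harmonic. In the following definitions $P_j$ stands for the Legendre polynomial $P_j(1-2\xi u)$, with $P_{-1}=0$ and $g_{-1}=0$:
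\begin{equation}
h_j=\delta_{j0}+w^j(P_{j-1}-wP_j),\qquad g_j=\frac{w^{j+1}}{2\xi}(P_j-P_{j+1})\qquad(j\ge0).\label{hn}
\end{equation}

\noindent{\bf Result 4.} {\it The forward amplitudes are $A_{\lambda\lambda}=N_\ell\,\xi\,\langle\ell0;1\lambda|J\lambda\rangle\int d\omega\,I_\lambda$, where}
\begin{align}
I_0&=\frac QM\left[h_n-\delta_{J,\ell-1}\frac{2\ell+1}{2\ell}\,h_{n-1}\right],\nonumber\\
I_1&=h_n-g_{n-1}+\delta_{J,\ell-1}\frac{2\ell+1}{2(\ell-1)}\,(h_{n-1}+2g_{n-1}-g_{n-2}),\label{allL}\\
N_\ell&=\frac{2^\ell(\ell!)^2}{(2\ell)!}\sqrt{\frac{4\pi}{2\ell+1}}\int\frac{p^{\ell+2}dp}{m^{\ell+1}}\,\psi_\ell(p).\nonumber
\end{align}

\medskip
The vector ${\bf G}$ is analytic at $\bp=0$. Its Taylor terms of degree below $\ell$ are orthogonal to the state, and so are the multiples of $\bp^2$ in degree $\ell$. Higher degrees give corrections $O(p^{\ell+2})$. We use the classical fact that a polynomial modulo $\bp^2$ is determined by its values on the complex cone $\bp^2=0$.

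On this cone, with $\zeta=k_z/m$,
\[
M=2m,\quad \tau=\frac1{1-\zeta^2},\quad a=-\xi\zeta^2\tau,\quad y=\frac{u\tau}{w},\quad \Pi=1-\frac{\bp\bp^T}{2m^2}.
\]
Thus $1/\Lambda=w\Sigma/\tau$, where $\Sigma$ is the Legendre generating function,
\[
\Sigma=[1-2(1-2\xi u)w\zeta^2+w^2\zeta^4]^{-1/2}=\sum_jP_j\,w^j\zeta^{2j}.
\]
From (\ref{hg}) we get
\[
h=1-(1-\zeta^2)w\Sigma=\sum_jh_j\zeta^{2j},\qquad
\tau g=\frac{1-(1-w\zeta^2)\Sigma}{2\xi\zeta^2}=\sum_jg_j\zeta^{2j},
\]
and (\ref{G}) becomes
\begin{align}
\frac{{\bf G}_L}{2\xi}&=\frac QM\left[h\,\bz-\frac h2\,\frac{k_z\bp}{m^2}\right],\nonumber\\
\frac{{\bf G}_T}{2\xi}&=(h-\zeta^2\tau g)\,\vec e-\left[\frac h2+\Big(1-\frac{\zeta^2}2\Big)\tau g\right]\frac{(\vec e\vec k)\,\bp}{m^2}.\label{cone}
\end{align}

The terms along $\bz$ and $\vec e$ give the Clebsch--Gordan coefficient and $N_\ell$, because the harmonic part of $k_z^\ell$ is
\[
{\cal H}=\frac{2^\ell(\ell!)^2}{(2\ell)!}\,p^\ell P_\ell(c)=k_z^\ell-\frac{\ell(\ell-1)}{2(2\ell-1)}\,\bp^2k_z^{\ell-2}+\cdots.
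\]
The terms along $\bp$ have $J=\ell-1$ only. To normalize them, let $Y$ be harmonic of degree $\ell-1$. The harmonic vector $\bp Y-\bp^2\nabla Y/(2\ell-1)$ has $J=\ell-1$ and divergence $\ell(2\ell+1)Y/(2\ell-1)$, whereas harmonic vectors with $J=\ell,\ell+1$ have no divergence. For a constant vector ${\bf v}$, the $J=\ell-1$ part of ${\bf v}{\cal H}$ on the cone is therefore $\frac{2\ell-1}{\ell(2\ell+1)}\,\bp\,({\bf v}\cdot\nabla{\cal H})$. For ${\bf v}=\bz$ and ${\bf v}=\vec e$ this equals
\[
\frac{\ell}{2\ell+1}\,k_z^{\ell-1}\bp\qquad\mbox{and}\qquad-\frac{\ell-1}{2\ell+1}\,k_z^{\ell-2}(\vec e\vec k)\,\bp.
\]
Comparison with the degree-$\ell$ terms of (\ref{cone}) proves (\ref{allL}).

The gluon integrals in Result 4 are all fixed by ground-state production. The transverse $S$-wave amplitude is proportional to $\xi S(D)$, with $S=\int d\omega\,u$. Each $h_j$ and $g_j$ is $u$ times a polynomial in $w$. The operator $\theta=-D\partial_D$ obeys $(\theta+j)uw^j=(j+1)uw^{j+1}$, so
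\begin{equation}
w_j\equiv\frac1S\int d\omega\,uw^j=\frac{\theta(\theta+1)\cdots(\theta+j-1)S}{j!\,S}.\label{mom}
\end{equation}
The derivatives are taken at fixed gluon momentum fraction. In particular, the forward transverse cross section of the ground state falls locally as $(Q^2+M^2)^{-2(1+w_1)}$.

\subsection{Vector mesons with helicity flip}

We return to the mixed state (\ref{W}) and include the terms linear in $\vec\Delta$, assuming $F$ regular enough for this expansion. The kernel (\ref{Phi}) is even in $\vec\kappa$. For an unpolarized target, the part of $F$ even in $\vec\kappa$ is also even in $\vec\Delta$. The linear terms thus come only from the shift $\vec k\to\vec r$. At lowest order in $p$ they are
\[
\Phi_2^{(1)}=-\frac{4k_z(\vec k\vec\Delta)}{MD^2}\,u(1+w+2w^2),\qquad
\vec\delta^{(1)}=\frac{2k_z\vec\Delta}{MD}\,u(1+w).
\]
Both enter (\ref{G}) at order $p^2$, so we may set $\Pi=\tau=1$ there. The contraction with (\ref{W}) then needs only $\av{c^2s^2}=2/15$ and $\av{c^2(1-3c^2)}=-4/15$. The non-flip kernels follow from (\ref{K2}) with $\vartheta=\beta^2s^2$, $\mu=1$, $h=u$, $g=uw$ and $\tilde h=uw(1+2\xi w)$.

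By Eq.~(5) of \cite{in99}, the leptonic decay constant is $f=f_S+f_D$. In the present limit $f_S$ and $f_D$ equal $\int d^3\bp\,\psi_S$ and $\int d^3\bp\,\beta^2\psi_D/3$, up to a common constant. Define reduced amplitudes at $\vec\Delta\to0$ by
\begin{equation}
A_{++}=\cT,\quad A_{00}=\frac QM\cL,\quad A_{0+}=\frac{(\vec e\vec\Delta)}M\cX,\quad A_{+0}=\frac{Q(\vec V^*\vec\Delta)}{Q^2+M^2}\cY.
\end{equation}
Keeping the leading term of each wave, we obtain
\begin{align}
\cT&=\cN\,[5f+f_D(10w_1+4\xi w_2)],&\cY&=6\cN f_D\,(1+w_1+2w_2),\nonumber\\
\cL&=\cN\,[5f-f_D(4w_1+8\xi w_2)],&\cX&=4\cN f_D\,(1+w_1)+\xi\cY,\label{four}
\end{align}
with a common factor $\cN\propto\xi S$.

\subsection{Bounds for a pure $D$-wave}

Let $f=f_D$ and $F\ge0$. Then $w_1$ and $w_2$ are moments of a probability distribution on $(0,1)$, so $w_1^2\le w_2\le w_1$. Since $\cL/\cT$ decreases with $w_2$,
\begin{equation}
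\frac{5-(4+8\xi)w_1}{5+(10+4\xi)w_1}\le\frac\cL\cT\le\frac{5-4w_1-8\xi w_1^2}{5+10w_1+4\xi w_1^2}.\label{band}
\end{equation}
Both bounds are optimal at given $w_1$. They are approached when the weight is concentrated at $\kappa\to0,\infty$ and at a single $\kappa$, respectively.

In units of $\cN f_D$ we have $7\cT+19\cL=130-6w_1-124\xi w_2\ge0$ and $7\cT-19\cL\ge146w_1-60$. Hence, with the $S$-wave value $R_S=Q^2/M^2$,
\begin{equation}
R_D\big|_{t=0}\le\frac{49}{361}\,R_S<0.14\,R_S\qquad\mbox{whenever}\quad w_1\ge\frac{30}{73}.\label{RDRS}
\end{equation}
The condition on $w_1$ can be checked on ground-state data through (\ref{mom}).

For $F\propto\kappa^{2\gamma}$, Eq.~(\ref{mom}) gives $\cL\propto1+4\gamma-4\xi(1-\gamma)(2-\gamma)$. The longitudinal zero moves from $Q^2=7M^2$ at $\gamma\to0$ to $13M^2/8$ at $\gamma=\frac14$. It leaves the physical region at $\gamma=\frac12$.

The single flip in photoproduction is much less sensitive to the target. At $\xi=1$,
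\[
\frac\cX\cT=\frac{10+10w_1+12w_2}{5+10w_1+4w_2}.
\]
Consider the polynomial $10+10w+12w^2-C(5+10w+4w^2)$. For $C=2$ it is negative on $(0,1)$ and vanishes at $w=0$. For $C=2\sqrt{11}-5$ it is a perfect square with its zero inside $(0,1)$. This proves the optimal bounds $2\sqrt{11}-5\le\cX/\cT<2$. For every non-negative gluon density we thus have, at $Q^2=0$,
\begin{equation}
\frac43<\lim_{t\to0}\frac{M^2}{|t|}\left|\frac{A_{0+}}{A_{++}}\right|^2<2.\label{flipT}
\end{equation}

For longitudinal photons at $\xi=1$, in the same units as above, $7\cY+24\cL=162-54w_1-108w_2$ and $7\cY-24\cL=138w_1+276w_2-78$. Both are non-negative under the condition in (\ref{RDRS}). As $Q^2\to0$, to lowest order in $|t|$, it follows that
\begin{equation}
|A_{+0}|^2+|A_{-0}|^2\ge\Big(\frac{24}7\Big)^2\frac{|t|}{M^2}\,|A_{00}|^2.\label{flipL}
\end{equation}

\section{Measuring the $D$-wave content}

The four amplitudes (\ref{four}) are linear in the four unknowns $\cN f$, $\cN f_D$, $\cN f_Dw_1$ and $\cN f_Dw_2$. All dependence on the target can therefore be eliminated.

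\medskip
\noindent{\bf Result 5.} {\it Put $\cZ=\cX-\xi\cY$ and $\Omega=2(\cT-\cL)-2\xi\cY+3\xi\cZ$. For a heavy vector quarkonium with $\cN f\ne0$, at any $Q^2>0$,}
\begin{equation}
\frac{f_D}{f}=\frac{15}4\,\frac{7\cZ-\Omega}{14\cT+7\cL-4\Omega}.\label{mix}
\end{equation}
{\it In particular, a pure $D$-wave obeys the sum rule}
\begin{equation}
54\,\cT+30\,\cL=(105+3\xi)\,\cZ-2\xi\,\cY.\label{sumrule}
\end{equation}

\medskip
Indeed, (\ref{four}) gives $\cZ=4\cN f_D(1+w_1)$ and $\Omega=28\cN f_Dw_1$. Hence $7\cZ-\Omega=28\cN f_D$ and $14\cT+7\cL-4\Omega=105\cN f$, which is (\ref{mix}). Setting $f_D=f$ gives (\ref{sumrule}).

Positivity was not used here. The result holds for complex $F$, and for any universal dipole amplitude that admits the expansion in $\vec\Delta$, including that of a nucleus in the saturation regime. Each wave separately has corrections of relative order $p^2/m^2$. The formula is thus useful when $|f_S|$ is not much larger than $|f_D|$, as expected for $\psi(3770)$ \cite{nikolaev}.

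In the two-state scheme of \cite{ci},
\[
|V_1\rangle=\cos\phi\,|2S\rangle+\sin\phi\,|D\rangle,\qquad
|V_2\rangle=-\sin\phi\,|2S\rangle+\cos\phi\,|D\rangle.
\]
Let $x_D$ be the ratio (\ref{mix}) measured for $V_2$. The unmixed $D$ and $2S$ states then have decay constants $x_Df(V_2)/\cos\phi$ and $-(1-x_D)f(V_2)/\sin\phi$, so
\begin{equation}
\frac{f(V_1)}{f(V_2)}=x_D\tan\phi-(1-x_D)\cot\phi.
\end{equation}
The leptonic widths fix the modulus of the left side. The mixing angle follows, up to a discrete ambiguity, without a potential model.

\section{Comparison with earlier results and experimental prospects}

The known analytic results are limits of ours. At $w_1=w_2=1$ and $f=f_D$, Eq.~(\ref{four}) gives
\[
\cL:\cT:\cY:\cX=(1-8\xi):(15+4\xi):24:8(1+3\xi).
\]
These are Eqs.~(10)--(13) of \cite{in99}, up to the sign convention for the longitudinal photon. The first ratio also follows from (\ref{coll}) at $\mu\to1$. For $\ell=2$, $J=3$ and $w\to1$, Result 4 gives $\sigma_L/\sigma_T=\frac{27}8(Q^2/M^2)(1+Q^2/3M^2)^2$, which is Eq.~(17) of \cite{spin3}.

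For $M_*=1.7$ GeV, the bound (\ref{main}) gives $R_D\le1/16$ up to $Q^2\approx8.8$ GeV$^2$. In the collinear limit, the suppression seen in \cite{ci} thus needs neither a Gaussian wave function nor slow quarks. That limit is crude for light quarks at small $Q^2$, where the effective anomalous dimension is not small \cite{mrt}. Beyond it, and for $Q^2<7M^2$, we have bounded the light-quark amplitude ratio only from above.

As an illustration of the flip bounds, take $M=1.7$ GeV and $|t|=0.2$ GeV$^2$. Then (\ref{flipT}) gives a ratio of 9--14\%, and (\ref{flipL}) gives an SCHNC share of $\sigma_L$ of at least about 45\%. These values, like (\ref{RDRS}), are close to those computed in \cite{ci}. The agreement is only indicative, since $\rho(1700)$ is relativistic and the amplitudes of order $\vec\Delta^2$ have been dropped. We have not addressed the ratio of $D$-wave to $2S$ cross sections, which depends on the position of the $2S$ node.

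The natural application of Result 5 is electroproduction of $\psi(3770)\to D\bar D$. Only ratios of helicity amplitudes are required. They can be extracted from the decay angular distribution, as was done for $\rho\to\pi\pi$ and $\phi\to K\bar K$ at HERA \cite{h1}.

Photoproduction alone also gives information. The $S$-wave does not contribute to $\cX$ at leading order. By the bounds leading to (\ref{flipT}), the $D$-wave share of the forward amplitude equals the measured $\cX/\cT$ divided by a number between 1.63 and 2. The unknown non-negative gluon density therefore introduces an uncertainty of only about $\pm10\%$.

\section{Conclusions}

Within leading-order $k_t$-factorization and the lowest Fock state approximation, we have established the following.
\begin{itemize}
\item For any quark mass and any non-negative gluon density, the forward transverse amplitude of a nodeless $D$-wave vector meson has no zero.
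\item Longitudinal suppression holds at all quark velocities. The collinear amplitudes obey $-1/4<A_{00}/A_{++}\le Q/(7M_*)$. For a gluon density with anomalous dimension $\gamma$, the upper bound holds with an extra factor $1+6\gamma$.
\item For heavy quarks, the forward amplitudes of all triplet orbital excitations are given by (\ref{allL}). Their dependence on the target is fixed by $Q^2$ derivatives of the ground-state amplitude.
\item For a heavy vector quarkonium, four helicity amplitudes at one $Q^2$ determine the $D$-wave share of the decay constant, independently of the target and of the radial wave functions.
\end{itemize}
An analogue of the last result for the relativistic $\rho(1450)/\rho(1700)$ system remains an open problem.

\end{document}
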